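\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\loc}{{\mathrm{loc}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\textbf{Locality of the nonequilibrium free energy:\\[2mm]
a sharp finite criterion for driven diffusive systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
We show that finitely many correlation functions decide whether a
driven diffusive system has long range correlations. The system has one
conserved quantity and obeys the local Einstein relation. It may be
anisotropic and arbitrarily far from equilibrium. Let $r$ be the
dimension of the linear space spanned by the mobility matrices, and
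suppose that no current flows in regions where the stationary profile
is flat, which is automatic without external field. If the correlations
of order at most $2r$ are those of local equilibrium, then so are all
the others, and for analytic transport coefficients the free energy is
exactly local. The number $2r$ is optimal for every $r$. In dimensions
one, two and three, the highest order at which long range correlations
can first appear is exactly $2$, $6$ and $12$. In particular there is a
planar system, driven only by its reservoirs, whose first long range
correlation is the six-point function. We also compute the first long
range correlation, whatever its order, and give a criterion for its
sign. All statements are proved from the variational principle that
defines the free energy, with no assumption on the differentiability of
this functional.
\end{abstract}
\end{titlepage}

\section{Introduction}
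\label{s:1}

The aim of this paper is to determine how many correlation functions
must be examined in order to know whether a driven diffusive system has
long range correlations at all. We work within the macroscopic
description of Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim
\cite{BDGJL}. A system is specified by its diffusion coefficient and its
mobility, and the free energy of a density profile is the least cost at
which an additional field can create it from the stationary state.

When the stationary current vanishes this free energy is a local
functional. When a current flows it is usually nonlocal, and distant
regions are correlated, as is well known for the exclusion process
\cite{Sp,DLS}. There are exceptions, such as the zero range and
Ginzburg-Landau models \cite{BGL}. In \cite{BDGJL} the long range part
of the two-point function is shown to solve an elliptic equation with an
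explicit source, which controls its presence and its sign, and a
recursion is derived for the higher correlations. If that source
vanishes, the Gaussian fluctuations are those of local equilibrium, but
infinitely many further equations remain to be examined.

A necessary and sufficient condition for locality was later given in
\cite[\S V.C]{MFT}. For scalar transport coefficients it becomes an
explicit identity, to be satisfied at every density. For general
nonlinear coefficients the free energy has been studied mainly by
expansions in the boundary drive \cite{Sa,BD,SS}. In this way Bodineau
and Derrida \cite{BD} obtained, for isotropic systems in any dimension,
the leading term of every correlation function, and Saha and Sadhu
\cite{SS} included a bulk field. Long range correlations also arise in
homogeneous systems that violate detailed balance in the bulk
\cite{GLMS}. There they can be produced by nonlinear terms even when
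the Gaussian theory is local \cite{MKKT,DCN}. That mechanism is
different from the one studied here, since we always impose the
Einstein relation.

Our main result is that the infinite hierarchy reduces to a finite
test, whose length depends only on the anisotropy of the medium. If the
mobility matrices span a space of dimension $r$, then long range
correlations appear at some order not exceeding $2r$, or they never
appear. The only condition on the stationary state is that it carries
no current where it is flat, and this condition cannot be dropped. For
isotropic media $r=1$, and the statement can essentially be read from
the identity in \cite{MFT}. For anisotropic media the two-point function
is not enough. We construct systems in which the first long range
correlation has order exactly $2r$. Since $2r\le d(d+1)$ in dimension
$d$, twelve-point functions always suffice in three dimensions, and we
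prove that they are sometimes needed.

The reason for the bound is the following. The failure of the local
free energy to solve the Hamilton-Jacobi equation is measured, at each
point of space, by one function of the chemical potential. Its first
nonzero Taylor coefficient is the source of the first long range
correlation. This function belongs to a space of dimension at most $2r$
that does not depend on the point. As the point moves, so does the
chemical potential at which we expand, and a nonzero element of such a
space can vanish to order $2r$ only at exceptional values.

The results concern the macroscopic variational problem; we do not
discuss its derivation from particle systems. The extremal examples are
necessarily finely tuned. For $d\ge 4$ we show that the maximal order
grows like $d^2$, but we do not find its exact value.

\bigskip
\noindent
The paper is organized as follows.

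Section~\ref{s:2} recalls the macroscopic description, lists our
assumptions, and compares the cost of a trajectory with the local free
energy.

Section~\ref{s:3} computes the first nonlocal term of the pressure. This
extends the two-point equation and the sign criterion of \cite{BDGJL}
to the first long range correlation of arbitrary order.

Section~\ref{s:4} proves the finite criterion, and Section~\ref{s:5}
proves that it is optimal.

Appendix~\ref{s:A} contains the parabolic estimates used in
Section~\ref{s:3}.

\section{Driven diffusive systems and their free energy}
\label{s:2}

The system occupies a bounded connected open set
$\Lambda\subset\bb R^d$ with smooth boundary. We write
$\langle\cdot\rangle$ for the integral over $\Lambda$, $\|\cdot\|$ for
the norm of $L^2(\Lambda)$, and $A:B=\sum_{ij}A_{ij}B_{ij}$. The density
takes values in an open interval $\mc R$, and the current is
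\begin{equation}
\label{J}
J(\rho)=-D(\rho)\nabla\rho+\chi(\rho)E,
\qquad D(\rho)=\chi(\rho)f_0''(\rho).
\end{equation}
The mobility $\chi$ is a symmetric positive definite matrix and the
equilibrium free energy satisfies $f_0''>0$. Both are smooth on
$\mc R$, and the field $E$ is smooth on $\bar\Lambda$. We are given a
smooth stationary profile $\bar\rho:\bar\Lambda\to\mc R$. Thus
$\nabla\cdot J(\bar\rho)=0$, and on $\partial\Lambda$ the chemical
potential $f_0'(\bar\rho)$ equals that of the reservoirs, $\lambda_0$.
We use two assumptions.

\begin{itemize}
\item[(H1)] \emph{On $\mc R$ the matrix $D$ is uniformly positive
definite, and $D,D',\chi,\chi',\chi''$ are bounded.}
\item[(H2)] \emph{The current $J(\bar\rho)$ vanishes on every open set
on which $\bar\rho$ is constant.}
\end{itemize}

Assumption (H1) is in force throughout. It allows the mobility to
degenerate at the ends of $\mc R$, as for the exclusion process. For
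arbitrary smooth coefficients it holds once the densities are confined
to a relatively compact subinterval containing the range of $\bar\rho$;
the correlations computed below do not depend on this subinterval.
Assumption (H2) is needed only in Section~\ref{s:4}. It holds if $E=0$,
and also if $\bar\rho$ is analytic and not constant.

A \emph{trajectory} is a pair $(\rho,F)$ on
$(-\infty,0]\times\bar\Lambda$ which solves
\begin{equation}
\label{traj}
\partial_t\rho+\nabla\cdot\big[J(\rho)+\chi(\rho)F\big]=0,
\qquad \rho=\bar\rho\ \text{ on }\partial\Lambda,
\end{equation}
and has finite cost
\begin{equation*}
I(\rho,F)=\frac14\int_{-\infty}^0\!dt\,
\big\langle F\cdot\chi(\rho)F\big\rangle .
\end{equation*}
We require that the pair is smooth for $t<0$, that $\rho$ is continuous
up to $t=0$ with values in $\mc R$, and that $\rho(t)\to\bar\rho$
uniformly as $t\to-\infty$. Following \cite{BDGJL}, the free energy
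$\mc F$ of a profile is the infimum of $I$ over the trajectories ending
at that profile. Its Legendre transform is the pressure
\begin{equation}
\label{G}
\mc G(h)=\sup_{(\rho,F)}\big\{\langle h\,\rho(0)\rangle-I(\rho,F)\big\},
\end{equation}
whose Taylor coefficients at $h=0$ are the correlation functions.

It is convenient to use the chemical potential $u\in U=f_0'(\mc R)$ as
variable. Let $\varrho$ be the inverse of $f_0'$ and set
\begin{equation*}
\kappa=\varrho',\qquad \sigma=\chi\circ\varrho,\qquad
\bar u=f_0'(\bar\rho),\qquad g=E-\nabla\bar u,\qquad
\rho_k=\varrho(\bar u+k).
\end{equation*}
Then $\sigma=\kappa D$, $\sigma'=\kappa\chi'$ and
$J(\rho_k)=\sigma(\bar u+k)(g-\nabla k)$. The free energy of local
equilibrium and, for small $h$, its Legendre transform are
\begin{equation*}
\mc F_\loc(\rho)=\big\langle f_0(\rho)-f_0(\bar\rho)
-\bar u\,(\rho-\bar\rho)\big\rangle,
\qquad
\mc G_\loc(h)=\langle h\rho_h\rangle-\mc F_\loc(\rho_h).
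\end{equation*}
The correlations generated by $\mc G_\loc$ are products of delta
functions. We therefore define the \emph{order of the first long range
correlation}, $n_*$, as the least $n$ such that
\begin{equation*}
\mc G(\epsilon h)-\mc G_\loc(\epsilon h)\ne o(\epsilon^n)
\quad\text{as }\epsilon\downarrow0,
\qquad\text{for some } h\in C_c^\infty(\Lambda).
\end{equation*}
If there is no such $n$ we put $n_*=\infty$.

\medskip
The central object is the divergence of the current obtained by
shifting the stationary chemical potential by a constant $s$:
\begin{equation}
\label{W}
W(x,s)=\nabla\cdot\big[\sigma(\bar u+s)\,g\big](x),
\qquad \bar u(x)+s\in U .
\end{equation}
We denote its Taylor coefficients and its primitive by
\begin{equation}
\label{alpha}
\alpha_n=\partial_s^{n-1}W(\cdot,0)
=\nabla\cdot\big[\sigma^{(n-1)}(\bar u)\,g\big],
\qquad
\omega(x,k)=\int_0^k\!ds\,W(x,s).
\end{equation}
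Stationarity means $\alpha_1=0$. The next coefficient,
$\alpha_2=\nabla\cdot[\chi'(\bar\rho)D(\bar\rho)^{-1}J(\bar\rho)]$, is
the source of the two-point function found in \cite{BDGJL}.

Let $k$ vanish on $\partial\Lambda$. The divergence theorem, applied to
the vector field $\int_0^{k(x)}ds\,\sigma(\bar u+s)g$, gives
\begin{equation}
\label{ibp}
\big\langle\nabla k\cdot\sigma(\bar u+k)g\big\rangle
=-\langle\omega(k)\rangle .
\end{equation}
Hence, along a trajectory written as $\rho=\rho_k$,
\begin{equation*}
\frac d{dt}\mc F_\loc(\rho)=\langle k\,\partial_t\rho\rangle
=\big\langle\nabla k\cdot\chi(\rho)(F-\nabla k)\big\rangle
-\langle\omega(k)\rangle .
\end{equation*}
Completing the square, we obtain
\begin{equation}
\label{cost}
\frac14\big\langle F\cdot\chi F\big\rangle
=\frac d{dt}\mc F_\loc(\rho)+\langle\omega(k)\rangle
+\frac14\big\langle(F-2\nabla k)\cdot\chi\,(F-2\nabla k)\big\rangle .
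\end{equation}
For $\omega=0$ this is the decomposition used in \cite{BDGJL} for
equilibrium states; compare also \cite{Sa}. The last term vanishes when
$F=2\nabla k$, that is, on the time reversal of a solution to
\begin{equation}
\label{rev}
\partial_t\rho_k=\nabla\cdot\big[\sigma(\bar u+k)(\nabla k+g)\big],
\qquad k=0\ \text{ on }\partial\Lambda .
\end{equation}
For isotropic systems without field this is the relaxation equation used
in \cite{BD}. Expanding the divergence, we can also write it as
\begin{equation}
\label{rev2}
\partial_tk=D(\rho_k):\nabla^2k
+\nabla k\cdot\chi'(\rho_k)(E+\nabla k)
+\frac{W(x,k)}{\kappa(\bar u+k)} .
\end{equation}

\section{The first long range correlation}
\label{s:3}

As in \cite{BDGJL} we introduce the elliptic operator
\begin{equation}
\label{L}
Lq=D(\bar\rho):\nabla^2q+\nabla q\cdot\chi'(\bar\rho)E
=\frac{\nabla\cdot[\sigma(\bar u)\nabla q]
+\nabla q\cdot\sigma'(\bar u)g}{\kappa(\bar u)} .
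\end{equation}
Let $P_t$ be its semigroup with Dirichlet boundary conditions. Its
kernel $P_t(x,y)$ is strictly positive in $\Lambda\times\Lambda$ and
decays exponentially as $t\to\infty$.

\begin{theorem}
\label{t1}
Let $n\ge2$ and suppose that $\alpha_1=\dots=\alpha_{n-1}=0$ in
$\Lambda$. Then, for every $h\in C_c^\infty(\Lambda)$,
\begin{equation}
\label{exp}
\mc G(\epsilon h)=\mc G_\loc(\epsilon h)
-\frac{\epsilon^n}{n!}\int_0^\infty\!dt\,
\big\langle\alpha_n\,(P_th)^n\big\rangle+O(\epsilon^{n+1}).
\end{equation}
Moreover $n_*=\inf\{n:\alpha_n\not\equiv0\}$.
\end{theorem}

Thus, for $n=n_*$, the $n$-point function is that of local equilibrium
plus
\begin{equation}
\label{B}
B_n(x_1,\dots,x_n)=-\int_0^\infty\!dt\int_\Lambda\!dy\;
\alpha_n(y)\prod_{i=1}^nP_t(y,x_i).
\end{equation}
This is a nonzero integrable function on $\Lambda^n$, so it does
correlate distinct points. It is strictly negative if $\alpha_n\ge0$ and
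strictly positive if $\alpha_n\le0$. For $n=2$ we recover the result of
\cite{BDGJL}. Integrals of the same shape appear in \cite{BD} as the
leading term for a small current; here \eqref{B} is exact at any
strength of the drive. Formal expansions of this type are discussed in
\cite{BGN}.

To prove \eqref{exp} we choose a nearly optimal trajectory and show that
no other one does significantly better. Constants may depend on $h$ but
not on $\epsilon$, and $\gamma>0$ is the decay rate fixed in
Appendix~\ref{s:A}.

Let $p(t,x)$, $t\le0$, vanish on $\partial\Lambda$ and satisfy
$p(0)=\epsilon h$. Suppose that $p,\nabla p,\nabla^2p,\partial_tp$ are
$O(\epsilon e^{\gamma t})$. For a trajectory $(\rho,F)$ put
\begin{gather*}
\mc V(\rho,F)=\epsilon\big\langle h\,(\rho(0)-\bar\rho)\big\rangle
-I(\rho,F),\\
w=F-2\nabla p,\qquad
A=\frac14\int_{-\infty}^0\!dt\,\big\langle w\cdot\chi(\rho)w\big\rangle ,
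\end{gather*}
so that
$\sup\mc V=\mc G(\epsilon h)-\epsilon\langle h\bar\rho\rangle$. We
differentiate $\langle p\,(\rho-\bar\rho)\rangle$ in time, use
\eqref{traj} and $\nabla\cdot J(\bar\rho)=0$, and integrate by parts.
This gives
\begin{equation}
\label{dual}
\mc V(\rho,F)=\int_{-\infty}^0\!dt\,\langle\Gamma(\rho)\rangle-A,
\end{equation}
where
\begin{equation*}
\Gamma(\rho)=(\rho-\bar\rho)\,\partial_tp
+\nabla^2p:\!\int_{\bar\rho}^\rho\! D
+\nabla p\cdot[\chi(\rho)-\chi(\bar\rho)]E
+\nabla p\cdot\chi(\rho)\nabla p .
\end{equation*}
No derivative of $\rho$ occurs in $\Gamma$. We have
\begin{equation}
\label{dG}
\partial_\rho\Gamma=\partial_tp+D(\rho):\nabla^2p
+\nabla p\cdot\chi'(\rho)(E+\nabla p),
\end{equation}
and $|\partial_\rho^2\Gamma|\le C\epsilon$ on all of $\mc R$, by (H1).

Suppose now that $(\rho^*,2\nabla p)$ is a trajectory, that
$\rho^*-\bar\rho$ and its gradient are $O(\epsilon e^{\gamma t})$, and
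that
\begin{equation}
\label{res}
\partial_\rho\Gamma(\rho^*)=O(\epsilon^me^{\gamma t})
\end{equation}
for some $m\ge2$. We claim that
\begin{equation}
\label{near}
0\le\sup\mc V-\mc V(\rho^*,2\nabla p)\le C\epsilon^{2m}.
\end{equation}
We use two estimates proved in Appendix~\ref{s:A}. There are
$\delta,C>0$ such that, for small $\epsilon$ and every trajectory,
\begin{gather}
\label{glob}
\|\rho(0)-\bar\rho\|^2\le C(1+I),\\
\label{stab}
\int_{-\infty}^0\!dt\,\|\rho-\rho^*\|^2\le CA
\qquad\text{if }A\le\delta .
\end{gather}
If $A>\delta$, then $I\ge\delta/4$, because $A\le2I+C\epsilon^2$. By
\eqref{glob} we then have $\mc V\le C\epsilon\sqrt{1+I}-I<0$. Such
trajectories can be ignored, since the constant one has $\mc V=0$. If
$A\le\delta$, we expand $\Gamma$ around $\rho^*$ in \eqref{dual} and use
\eqref{res} and \eqref{stab}:
\begin{equation*}
\mc V(\rho,F)-\mc V(\rho^*,2\nabla p)
\le C\epsilon^m\sqrt A+C\epsilon A-A\le C'\epsilon^{2m}.
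\end{equation*}
This proves \eqref{near}. It remains to choose $p$ and $\rho^*$. The
existence of the two solutions used below, with the stated bounds, is
also shown in Appendix~\ref{s:A}.

\medskip
Consider first $n\ge3$. Since $\alpha_2=0$, the linearization of
\eqref{rev2} at $k=0$ is $\partial_tk=Lk$. The solution of \eqref{rev2}
with $k(0)=\epsilon h$ satisfies
\begin{equation}
\label{kexp}
k(t)=\epsilon P_th+O(\epsilon^2e^{-\gamma t}).
\end{equation}
Take $p(t)=k(-t)$ and $\rho^*=\rho_p$. Comparing \eqref{rev2} with
\eqref{dG}, we find
$\partial_\rho\Gamma(\rho^*)=-W(x,p)/\kappa(\bar u+p)$. So \eqref{res}
holds with $m=n-1$. By \eqref{cost},
\begin{equation*}
\epsilon\langle h\bar\rho\rangle+\mc V(\rho^*,2\nabla p)
=\mc G_\loc(\epsilon h)-\int_0^\infty\!dt\,\langle\omega(k)\rangle .
\end{equation*}
Since $\omega(k)=\alpha_nk^n/n!+O(|k|^{n+1})$ and $2(n-1)\ge n+1$,
formula \eqref{exp} follows from \eqref{near} and \eqref{kexp}.

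For $n=2$ take $p(t)=\epsilon P_{-t}h$, and let $\rho^*$ be the solution
of \eqref{traj} with $F=2\nabla p$ which is
$\bar\rho+O(\epsilon e^{\gamma t})$. As $\partial_tp+Lp=0$, the
expression \eqref{dG} is $O(\epsilon^2e^{\gamma t})$ for all densities
between $\bar\rho$ and $\rho^*$. So \eqref{res} holds with $m=2$, and,
writing $q=P_th$,
\begin{equation*}
\mc V(\rho^*,2\nabla p)=\epsilon^2\int_0^\infty\!dt\,
\big\langle\nabla q\cdot\sigma(\bar u)\nabla q\big\rangle+O(\epsilon^3).
\end{equation*}
The second form of $L$ in \eqref{L} gives
\begin{equation*}
\frac12\frac d{dt}\big\langle\kappa(\bar u)q^2\big\rangle
=-\big\langle\nabla q\cdot\sigma(\bar u)\nabla q\big\rangle
-\frac12\big\langle\alpha_2q^2\big\rangle .
\end{equation*}
We integrate this in time and use
$\mc G_\loc(\epsilon h)=\epsilon\langle h\bar\rho\rangle
+\frac{\epsilon^2}2\langle\kappa(\bar u)h^2\rangle+O(\epsilon^3)$. The
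result is again \eqref{exp}.

Finally, suppose that the integral in \eqref{exp} vanishes for all
$h\in C_c^\infty(\Lambda)$. By density it vanishes for all continuous
$h$ that are zero on $\partial\Lambda$. Replacing $h$ by $P_sh$ and
differentiating at $s=0$, we get $\langle\alpha_nh^n\rangle=0$ for all
such $h$, whence $\alpha_n=0$. This identifies $n_*$ and completes the
proof of Theorem~\ref{t1}.

\section{Characterization of states with a local free energy}
\label{s:4}

We measure the anisotropy of the medium by
\begin{equation*}
r=\dim\,\mathrm{span}\,\{\chi(\rho):\rho\in\mc R\},
\qquad 1\le r\le d(d+1)/2 .
\end{equation*}
We say that \emph{the free energy is local} if $\mc F\ge\mc F_\loc$,
with equality at $\rho_h$ for every smooth $h$ that vanishes on
$\partial\Lambda$ and satisfies
\begin{equation}
\label{range}
\bar u(x)+h(y)\in U\qquad\text{for all }x,y\in\bar\Lambda .
\end{equation}
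Condition \eqref{range} holds for all small $h$. It is no restriction
when $U=\bb R$, as for exclusion processes.

\begin{theorem}
\label{t2}
Under {\rm(H1)} and {\rm(H2)} the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There are no long range correlations of order at most
$2r$, that is, $n_*>2r$.
\item[\rm(b)] The functions $\alpha_2,\dots,\alpha_{2r}$ vanish in
$\Lambda$.
\item[\rm(c)] There are no long range correlations of any order, that
is, $n_*=\infty$.
\end{itemize}
If $\sigma$ is real analytic, they are also equivalent to
\begin{itemize}
\item[\rm(d)] The free energy is local.
\end{itemize}
In particular, either $n_*\le2r\le d(d+1)$ or $n_*=\infty$.
\end{theorem}

Theorem~\ref{t1} shows that (a) and (b) are equivalent, and (c)
obviously implies (a). Let us prove that (b) implies (c). Write
$\sigma=\sum_{a=1}^r\varphi_aS_a$, with constant matrices $S_a$ and
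smooth functions $\varphi_a$, and consider the curve
\begin{equation*}
\Phi=(\varphi_1,\dots,\varphi_r,\varphi_1',\dots,\varphi_r')
:U\to\bb R^{2r}.
\end{equation*}
By \eqref{W},
\begin{equation*}
W(x,s)=\sum_{a=1}^r\Big\{\varphi_a(\bar u+s)\,\nabla\cdot(S_ag)
+\varphi_a'(\bar u+s)\,\nabla\bar u\cdot S_ag\Big\}.
\end{equation*}
So there is a vector $b(x)\in\bb R^{2r}$ such that
\begin{equation}
\label{bPhi}
\alpha_{j+1}(x)=b(x)\cdot\Phi^{(j)}(\bar u(x))
\qquad\text{for all } j\ge0 .
\end{equation}

We claim that, for $u$ in a dense open set $U_0\subset U$, every
derivative $\Phi^{(j)}(u)$ lies in the span of
$\Phi(u),\dots,\Phi^{(2r-1)}(u)$. This is the classical Wronskian
argument. Given an open subinterval of $U$, let $m\le2r$ be the largest
integer such that $\Phi,\dots,\Phi^{(m-1)}$ are independent at one of
its points. Near that point they remain independent, so by maximality
$\Phi^{(m)}$ is a combination of them with smooth coefficients.
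Differentiating this relation repeatedly, we see that the same is true
of all higher derivatives. The claim follows.

Assume (b). Since also $\alpha_1=0$, the claim and \eqref{bPhi} show
that every $\alpha_n$ vanishes on $\bar u^{-1}(U_0)$. A point where
$\nabla\bar u\ne0$ is a limit of points of this set. By continuity,
every $\alpha_n$ vanishes on the closure of $\{\nabla\bar u\ne0\}$. Any
other point of $\Lambda$ has a neighborhood where $\bar u$ is constant.
There $g=0$ by (H2), and again $\alpha_n=0$. Theorem~\ref{t1} now gives
(c).

\medskip
If (d) holds, then $\mc G(h)=\mc G_\loc(h)$ for small
$h\in C_c^\infty(\Lambda)$, which implies (c). Conversely, assume (c)
and let $\sigma$ be analytic. The function $s\mapsto W(x,s)$ is analytic
on an interval and all its Taylor coefficients at $0$ vanish. Hence
$W\equiv0$, which is the matrix form of the locality condition of
\cite{MFT}. Integrating \eqref{cost} in time we get
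$\mc F\ge\mc F_\loc$.

To obtain equality at $\rho_h$ we solve \eqref{rev} with $k(0)=h$. In
terms of the density this is the equation
\begin{equation*}
\partial_t\rho=\nabla\cdot\big[D(\rho)\nabla\rho
+\chi(\rho)(E-2\nabla\bar u)\big].
\end{equation*}
Since $W=0$, the maximum principle for \eqref{rev2} gives
$\min h\le k\le\max h$. By \eqref{range} the density therefore stays in
a compact subset of $\mc R$. For a uniformly parabolic equation in
divergence form, such an a priori bound yields a global solution which
is smooth for $t>0$ and H\"older continuous uniformly in $t\ge0$
\cite[Ch.~V]{LSU}. By \eqref{ibp} and the Poincar\'e inequality,
\begin{equation*}
\frac d{dt}\mc F_\loc(\rho_k)
=-\big\langle\nabla k\cdot\sigma(\bar u+k)\nabla k\big\rangle
\le-c\,\mc F_\loc(\rho_k).
\end{equation*}
Thus $k(t)\to0$ in $L^2$, and uniformly by the H\"older bound. The time
reversal of this solution, with $F=2\nabla k$, is a trajectory ending at
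$\rho_h$. By \eqref{cost} its cost is $\mc F_\loc(\rho_h)$. This proves
(d) and completes the proof of Theorem~\ref{t2}.

\medskip
The number $r$ is limited by the symmetry of the medium. In three
dimensions it is at most $1$, $2$, $3$, $4$ and $6$ for cubic, uniaxial,
orthorhombic, monoclinic and triclinic media. Accordingly, it is enough
to examine the correlations up to order $2$, $4$, $6$, $8$ and $12$.

\section{States whose correlations begin at high order}
\label{s:5}

We now show that the test of the previous section cannot be shortened.

\begin{theorem}
\label{t3}
There are systems with analytic data, satisfying {\rm(H1)} and
{\rm(H2)}, of each of the following kinds.
\begin{itemize}
\item[\rm(i)] For any $d\ge r\ge1$, the mobility is diagonal, spans a
space of dimension $r$, and $n_*=2r$.
\item[\rm(ii)] $d=2$, $E=0$ and $n_*=6$.
\item[\rm(iii)] $d=3$ and $n_*=12$.
\end{itemize}
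Hence, under {\rm(H1)} and {\rm(H2)}, the largest finite value of $n_*$
is exactly $d(d+1)$ for $d=1,2,3$.
\end{theorem}

The constructions are local. It is enough to find $\bar u$ and $g$
analytic near a point $x_0$, and $\sigma$ analytic and positive definite
near $\bar u(x_0)$, such that $\nabla\bar u(x_0)\ne0$ and
\begin{equation}
\label{goal}
W(x,s)=\alpha_n(x)\frac{s^{n-1}}{(n-1)!}+O(s^n),
\qquad\alpha_n(x_0)\ne0,
\end{equation}
with the required $n\ge2$. Indeed, take $f_0(\rho)=\rho^2/2$ and
$D=\chi=\sigma$ on a small interval $\mc R$ around $\bar u(x_0)$. Let
$\Lambda$ be a small ball around $x_0$, and put $E=g+\nabla\bar u$ and
$\lambda_0=\bar u|_{\partial\Lambda}$. Then $\bar\rho=\bar u$ is
stationary, (H1) and (H2) hold, and $n_*=n$ by Theorem~\ref{t1}. The
value of $n_*$ is the same for any smooth extension of $\sigma$ to
$\bb R$ that satisfies (H1).

\bigskip
\noindent\emph{Diagonal mobility.}
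Let $\varphi_1,\dots,\varphi_r$ be a basis of solutions of
$\varphi^{(r)}(u)=u\,\varphi(u)$, chosen so that all $\varphi_j(0)>0$.
Their Wronskian does not vanish, so we can define functions $\mu_j$ by
\begin{equation*}
\sum_{j=1}^r\varphi_j^{(i)}(u)\,\mu_j(u)=\delta_{i,r-1},
\qquad 0\le i\le r-1 .
\end{equation*}
Near $x_0=0$ set
\begin{gather*}
\sigma=\mathrm{diag}(\varphi_1,\dots,\varphi_r,\varphi_r,\dots,\varphi_r),
\qquad \bar u=x_1+\dots+x_r,\\
g=\big(\mu_1(\bar u),\dots,\mu_r(\bar u),0,\dots,0\big).
\end{gather*}
Then $W(x,s)=\partial_uy(\bar u,s)$, where
$y(u,s)=\sum_j\varphi_j(u+s)\mu_j(u)$. This function solves
$\partial_s^ry=(u+s)y$, with $\partial_s^iy(u,0)=\delta_{i,r-1}$ for
$i<r$. Therefore
\begin{equation*}
y(u,s)=\frac{s^{r-1}}{(r-1)!}+u\,\frac{s^{2r-1}}{(2r-1)!}+O(s^{2r}).
\end{equation*}
So \eqref{goal} holds with $n=2r$ and $\alpha_{2r}=1$, which proves (i).

\bigskip
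\noindent\emph{A planar system without external field.}
Let $\nu(u)=\sqrt\pi\,\big(\mathrm{Bi}(-u),\mathrm{Ai}(-u)\big)$, where
$\mathrm{Ai}$ and $\mathrm{Bi}$ are the Airy functions. We use only that
\begin{equation*}
\nu''=-u\,\nu,\qquad\det(\nu,\nu')=1 .
\end{equation*}
For $v>0$ define a positive definite matrix $\sigma(v)$ by
\begin{equation}
\label{airy}
\xi\cdot\sigma(v)\xi=\det\big(\xi,\nu'(v)\big)^2
+v\det\big(\nu(v),\xi\big)^2,\qquad\xi\in\bb R^2 .
\end{equation}
Fix $u_0>0$ and a point $x_0\ne0$ orthogonal to $\nu(u_0)$. Define
$\bar u$ near $x_0$ by $\nu(\bar u)\cdot x=0$ and $\bar u(x_0)=u_0$. It
depends only on the polar angle. We take $g=-\nabla\bar u$, so that
$E=0$.

Let $\ell=-\nu'(\bar u)\cdot x$, which does not vanish. Since
$\nu''(\bar u)\cdot x=0$, we have $\nabla\ell=-\nu'$. Hence
\begin{equation*}
\nabla\bar u=\frac\nu\ell,\qquad
\nabla^2\bar u=\frac{\nu'\otimes\nu+\nu\otimes\nu'}{\ell^2}.
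\end{equation*}
With $K(u,v)=\nu(u)\cdot\sigma(v)\nu(u)$, this gives
\begin{equation*}
W(x,s)=-\ell^{-2}\,(\partial_uK+\partial_vK)(\bar u,\bar u+s).
\end{equation*}
For fixed $v$, the function $y(u)=K(u,v)$ is a sum of squares of
solutions of $\varphi''=-u\varphi$. It therefore solves
$y'''+4uy'+2y=0$. From \eqref{airy} we read $y(v)=1$ and
$y'(v)=y''(v)=0$. The equation then gives $y'''(v)=-2$, $y^{(4)}(v)=0$
and $y^{(5)}(v)=8v$, so
\begin{equation*}
K(u,v)=1-\frac{(u-v)^3}3+\frac{v\,(u-v)^5}{15}+O\big((u-v)^6\big).
\end{equation*}
It follows that $W(x,s)=s^5/(15\ell^2)+O(s^6)$. This is \eqref{goal}
with $n=6$ and $\alpha_6=8/\ell^2$, and proves (ii). In this system the
correlations of order two to five are those of local equilibrium, while
the long range part \eqref{B} of the six-point function is strictly
negative.

\bigskip
\noindent\emph{Three dimensions.}
Let $\mc S$ be the six-dimensional space of symmetric $3\times3$
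matrices. For $a,b\in\bb R^3$ we write
$ab=\frac12(a\otimes b+b\otimes a)\in\mc S$. Given analytic curves
$\nu(u),\mu(u)$ in $\bb R^3$ with $\nu(0)\ne0$, define $\bar u$ near
$x_0=0$ by $\nu(\bar u)\cdot x=\bar u$, and set $g=\mu(\bar u)$. Then
$\nabla\bar u=\nu/\ell$, where now $\ell=1-\nu'(\bar u)\cdot x$. With
$X=\nu\mu$ and $Y=\nu\mu'$ we have
\begin{equation}
\label{Psi}
W(x,s)=\ell^{-1}\Psi(\bar u,\bar u+s),\qquad
\Psi(u,v)=\sigma'(v):X(u)+\sigma(v):Y(u).
\end{equation}
We need $\Psi$ to vanish exactly to order $11$ on the diagonal $u=v$.
We shall obtain $\nu,\mu,\sigma$ from a system of ordinary differential
equations.

Let $z=(\nu,\dots,\nu^{(5)},\mu,\dots,\mu^{(6)})$. When
$X,\dots,X^{(5)}$ form a basis of $\mc S$, define a linear map $T=T(z)$
of $\mc S$ and a matrix $Z$ by
\begin{equation*}
TX^{(i)}=Y^{(i)}\quad(0\le i\le5),\qquad Z=Y^{(6)}-TX^{(6)} .
\end{equation*}
For given $z$, the matrix $Z$ is affine in the next derivatives:
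\begin{equation}
\label{Z}
Z=Z_0(z)+\nu\mu^{(7)}+\nu^{(6)}\mu'-T\big(\nu^{(6)}\mu\big).
\end{equation}
Let $e_0,e_1,e_2$ be the standard basis of $\bb R^3$, and restrict
$\nu^{(6)}$ to the plane $e_0+\mathrm{span}(e_1,e_2)$. Then
$(\mu^{(7)},\nu^{(6)})$ has five free components. Denoting by $T^*$ the
adjoint of $T$, we consider the system
\begin{equation}
\label{ode}
\sigma'=-T^*\sigma,\qquad\quad \sigma:T^jZ=0\quad(0\le j\le4).
\end{equation}
We show below that there are initial data $z(0)$ and $\sigma(0)>0$ at
which the last five equations determine $(\mu^{(7)},\nu^{(6)})$
uniquely, and at which
\begin{equation}
\label{nd}
\sigma:T^5Z\ne0 .
\end{equation}
Near such data \eqref{ode} is an analytic first order system for
$(z,\sigma)$, so it has a local analytic solution.

Let us check that this solution has the required property.
Differentiating the definition of $T$ gives $T'X^{(i)}=0$ for $i\le4$
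and $T'X^{(5)}=Z$. So the range of $T'$ is spanned by $Z$, and by
\eqref{ode} its adjoint annihilates $(T^*)^j\sigma$ for $j\le4$. By
induction, $\sigma^{(j)}=(-T^*)^j\sigma$ for $j\le6$. Put
$M_{ij}(u)=\partial_u^i\partial_v^j\Psi(u,v)|_{v=u}$. For $j\le5$ we
obtain
\begin{equation*}
M_{ij}=\sigma^{(j+1)}:X^{(i)}+\sigma^{(j)}:Y^{(i)}
=\sigma^{(j)}:\big(Y^{(i)}-TX^{(i)}\big).
\end{equation*}
Hence $M_{ij}=0$ for $i,j\le5$, and $M_{65}=-\sigma:T^5Z$. Now
$M_{ij}'=M_{i+1,j}+M_{i,j+1}$. So if all the $M_{ij}$ with $i+j=m$
vanish identically, those with $i+j=m+1$ are equal up to sign. Each
$m\le10$ is a sum $i+j$ with $i,j\le5$. By induction $M_{ij}=0$ whenever
$i+j\le10$, and $M_{0,11}=M_{65}$, which is nonzero at $u=0$. In view of
\eqref{Psi}, this is \eqref{goal} with $n=12$.

\medskip
It remains to find the initial data. Let $\Pi$ be the cyclic
permutation $e_0\mapsto e_1\mapsto e_2\mapsto e_0$, and define $\mc D$
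on $\mc S$ by $\mc D(ab)=(\Pi a)b+a(\Pi b)$. The matrices
$N_i=\mc D^ie_0^2$ are
\begin{align*}
N_0&=e_0^2, & N_1&=2e_0e_1, & N_2&=2e_1^2+2e_0e_2,\\
N_3&=6e_1e_2+2e_0^2, & N_4&=6e_2^2+10e_0e_1, & N_5&=10e_1^2+22e_0e_2 .
\end{align*}
They form a basis of $\mc S$, and $N_6=7N_3+8N_0$. We take for $z(0)$
the derivatives at $u=0$ of the auxiliary curves
\begin{equation*}
\nu(u)=e^{u\Pi}e_0,\qquad\mu(u)=(1+\tau u^3)\,\nu(u),
\end{equation*}
with $\tau\ne0$ small. For these curves $\nu^{(6)}(0)=e_0$,
$X^{(i)}(0)=N_i+O(\tau)$, and $Y=\frac12\mc DX+3\tau u^2\nu^2$. At
$u=0$ we therefore have $T=\frac12\mc D+\tau T_1$, where
$T_1X^{(i)}=3i(i-1)N_{i-2}$ for $i\le5$. The value of $Z$ on the
auxiliary curves is
\begin{equation}
\label{Zaux}
\tau\big(90N_4-T_1X^{(6)}\big)=\tau\,(90N_4-126N_1)+O(\tau^2).
\end{equation}
Its coefficient along $e_2^2$ is $540\tau+O(\tau^2)$. On the other hand,
at $\tau=0$ the linear part of \eqref{Z} is
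\begin{equation*}
(a,b)\mapsto e_0a+be_1-\tfrac12\mc D(be_0)
=e_0\big(a-\tfrac12\Pi b\big)+\tfrac12be_1 .
\end{equation*}
This maps $\bb R^3\times\mathrm{span}(e_1,e_2)$ bijectively onto the
span of $e_0^2$, $e_0e_1$, $e_0e_2$, $e_1^2$, $e_1e_2$. By continuity,
for small $\tau\ne0$ the linear part is still injective, and its range
does not contain \eqref{Zaux}. So, as $(\mu^{(7)},\nu^{(6)})$ varies,
$Z$ runs bijectively over an affine hyperplane $H\subset\mc S$ with
$0\notin H$.

Recall that a vector is cyclic for $T$ if its images under
$1,T,\dots,T^5$ form a basis. For small $\tau$ the vector $e_0^2$ is
cyclic, since it is so for $\frac12\mc D$. Fix such a $\tau\ne0$. The
cyclic vectors form a dense open cone, so $H$ contains one of them, say
$Z_*$. Define $\sigma_*\in\mc S$ by $\sigma_*:T^jZ_*=\delta_{j5}$ for
$j\le5$. The matrix $(\sigma_*:T^{i+j}Z_*)_{0\le i,j\le5}$ is
antitriangular with ones on the antidiagonal, so $\sigma_*$ is cyclic
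for $T^*$. Consequently the five equations $\sigma_*:T^jZ=0$, $j\le4$,
define the line $\bb RZ_*$, which meets $H$ at exactly one point.

We have shown that two conditions on $\sigma$ hold at $\sigma_*$: it is
cyclic for $T^*$, and the five equations in \eqref{ode} have a unique
solution in $H$. Each of them is the nonvanishing of a polynomial in
$\sigma$. They therefore hold on a dense set, and in particular at some
positive definite matrix, which we take as $\sigma(0)$. The
corresponding $Z$ is nonzero because $0\notin H$. Since $\sigma(0)$ is
cyclic for $T^*$, \eqref{nd} follows. This proves (iii) and completes
the proof of Theorem~\ref{t3}.

\bigskip
We close with two complements. First, the quadratic growth of the bound
$d(d+1)$ is correct in high dimension. For $d\ge3$ let $m=d(d-1)/2$, and
let $S_0,\dots,S_{m-1}$ be a basis of the symmetric matrices of size
$d-1$, with $S_0$ the identity. Put $\tilde\sigma(v)=\sum_jv^jS_j$, and
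define the symmetric matrix $Q(u)$ by requiring
$\tilde\sigma(v):Q(u)=(v-u)^{m-1}$ for all $v$. Writing $x=(x',x_d)$,
take
\begin{equation*}
\sigma=\mathrm{diag}(\tilde\sigma,1),\qquad\bar u=x_d,\qquad
g=\big(Q(x_d)x',0\big).
\end{equation*}
Then $W=s^{m-1}$, so $n_*=d(d-1)/2$.

Second, without (H2) there is no bound at all. For $d=2$ and any
$n\ge2$, take $\sigma(u)=\mathrm{diag}(1+u^{n-1},1)$ near $u=0$, with
$\bar u=0$ and $E=(x_1,-x_2)$. Then $r=2$, while $W=s^{n-1}$ and
$n_*=n$.

\appendix
\section{Estimates near the stationary profile}
\label{s:A}

We first construct the solutions used in Section~\ref{s:3}. The operator
$L$ has no term of order zero, so by the maximum principle $P_t$ decays
exponentially in the uniform norm. The kernel $P_1(x,y)$ is bounded, so
the same is true of the Dirichlet semigroup of the adjoint $L^\dagger$.
Choose $\gamma>0$ so that both norms are $O(e^{-2\gamma t})$.

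Fix $\beta\in(0,1)$. Let $|k|_{2+\beta}$ and $|k|_\beta$ be the norms of
$e^{\gamma|t|}k$ in the parabolic H\"older spaces
$C^{2+\beta,1+\beta/2}$ and $C^{\beta,\beta/2}$. Consider
$\partial_tk=Lk+f$, or the same equation with $L^\dagger$, with zero
boundary values. Duhamel's formula bounds the weighted uniform norm of
$k$. The Schauder estimates \cite[Ch.~IV]{LSU}, applied on time intervals
of fixed length, then give
\begin{equation}
\label{sch}
|k|_{2+\beta}\le C\big(\|k(0)\|_{C^3}+|f|_\beta\big)
\end{equation}
on $[0,\infty)$, provided $k(0)$ and $f(0)$ vanish near
$\partial\Lambda$. On $(-\infty,0]$ they give
$|k|_{2+\beta}\le C|f|_\beta$ for the solution that vanishes at
$-\infty$. In particular
\begin{equation}
\label{decay}
\|P_t\phi\|_{C^2}\le C_\phi\,e^{-\gamma t},
\qquad\phi\in C_c^\infty(\Lambda).
\end{equation}

If $\alpha_2=0$, equation \eqref{rev2} reads $\partial_tk=Lk+\mc N(k)$.
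Here $\mc N$ is a smooth function of $x,k,\nabla k,\nabla^2k$ which
vanishes to second order when the last three arguments are zero. Thus,
for small $k$ and $\tilde k$,
\begin{equation*}
|\mc N(k)-\mc N(\tilde k)|_\beta\le
C\big(|k|_{2+\beta}+|\tilde k|_{2+\beta}\big)\,|k-\tilde k|_{2+\beta}.
\end{equation*}
By \eqref{sch}, the contraction principle applies on the set of
functions with zero boundary values, $k(0)=\epsilon h$ and
$|k|_{2+\beta}\le C\epsilon$. It yields a solution with
$|k-\epsilon P_th|_{2+\beta}\le C\epsilon^2$, which gives \eqref{kexp}.

Similarly, for $p=\epsilon P_{-t}h$ and $F=2\nabla p$, equation
\eqref{traj} for $\eta=\rho-\bar\rho$ reads
$\partial_t\eta=L^\dagger\eta-2\nabla\cdot[\chi(\bar\rho)\nabla p]$, up
to terms of second order in $(\eta,p)$. The same argument on
$(-\infty,0]$ yields a solution with $|\eta|_{2+\beta}\le C\epsilon$.
Both solutions are smooth for $t\ne0$ by parabolic regularity.

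\medskip
We next prove \eqref{glob}. For any trajectory, with
$\eta=\rho-\bar\rho$, assumption (H1) and the Poincar\'e inequality give
\begin{align*}
\frac12\frac d{dt}\|\eta\|^2
&=\big\langle\nabla\eta\cdot\big[-D(\rho)(\nabla\eta+\nabla\bar\rho)
+\chi(\rho)(E+F)\big]\big\rangle\\
&\le-c\|\eta\|^2+C+C\big\langle F\cdot\chi(\rho)F\big\rangle .
\end{align*}
Gronwall's inequality yields \eqref{glob}.

\medskip
We finally prove \eqref{stab}. Since the drive is not small, an energy
estimate controls only the high modes, and the low ones are handled with
the semigroup. Put $\zeta=\rho-\rho^*$, $E^*=E+2\nabla p$ and
$a(t)=\langle w\cdot\chi(\rho)w\rangle^{1/2}$. Then $\int a^2dt=4A$ and
$\|\chi(\rho)w\|\le Ca$. Subtracting the equations for $\rho$ and
$\rho^*$, we find
\begin{align*}
\frac12\frac d{dt}\|\zeta\|^2
&=\Big\langle\nabla\zeta\cdot\Big\{-D(\rho)\nabla\zeta
-[D(\rho)-D(\rho^*)]\nabla\rho^*\\
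&\hspace{3.2cm}+[\chi(\rho)-\chi(\rho^*)]E^*+\chi(\rho)w\Big\}\Big\rangle\\
&\le-c\|\nabla\zeta\|^2+C\|\zeta\|^2+Ca^2 .
\end{align*}
The embedding of $H^1_0(\Lambda)$ in $L^2(\Lambda)$ is compact. So for
each $\lambda>0$ there are finitely many $\phi_j\in C_c^\infty(\Lambda)$
such that
$\|\zeta\|^2\le\lambda\|\nabla\zeta\|^2+\sum_j\langle\phi_j\zeta\rangle^2$
on $H^1_0(\Lambda)$. Taking $\lambda$ small we obtain
\begin{equation}
\label{en}
\frac d{dt}\|\zeta\|^2+\|\zeta\|^2
\le C\sum_j\langle\phi_j\zeta\rangle^2+Ca^2 .
\end{equation}

For $t\le t_1\le 0$ let $q(t)=P_{t_1-t}\phi_j$. Then
\begin{equation*}
\frac d{dt}\langle q\zeta\rangle
=\Big\langle-\zeta Lq+\nabla^2q:\!\int_{\rho^*}^\rho\! D
+\nabla q\cdot[\chi(\rho)-\chi(\rho^*)]E^*
+\nabla q\cdot\chi(\rho)w\Big\rangle .
\end{equation*}
By \eqref{L} and (H1), the sum of the first three terms is bounded
pointwise by $C\|q\|_{C^2}(\epsilon|\zeta|+\zeta^2)$. Hence, by
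\eqref{decay}, for $t_0<t_1$,
\begin{align*}
|\langle\phi_j\zeta(t_1)\rangle|
&\le Ce^{-\gamma(t_1-t_0)}\|\zeta(t_0)\|\\
&\quad+C\int_{t_0}^{t_1}\!dt\;e^{-\gamma(t_1-t)}
\big[(\epsilon+\|\zeta\|)\,\|\zeta\|+a\big].
\end{align*}
Suppose that $\|\zeta\|\le\theta$ on $(-\infty,t_2]$. We insert the last
bound in \eqref{en}, integrate over $[t_0,t_2]$, and apply Young's
convolution inequality. The result is
\begin{equation*}
\|\zeta(t_2)\|^2+\int_{t_0}^{t_2}\!dt\,\|\zeta\|^2
\le C\|\zeta(t_0)\|^2
+C(\epsilon+\theta)^2\int_{t_0}^{t_2}\!dt\,\|\zeta\|^2+CA,
\end{equation*}
with $C$ independent of $\theta$, $t_0$ and $t_2$. Fix $\theta$ so that
$C(2\theta)^2\le1/2$, take $\epsilon\le\theta$, and let $t_0\to-\infty$.
Since $\|\zeta(t_0)\|\to0$,
\begin{equation*}
\|\zeta(t_2)\|^2+\frac12\int_{-\infty}^{t_2}\!dt\,\|\zeta\|^2\le CA .
\end{equation*}
Choose $\delta$ with $C\delta<\theta^2$. If $A\le\delta$, the continuous
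function $\|\zeta(t)\|$, which tends to zero at $-\infty$, can never
reach $\theta$. We may therefore take $t_2=0$, and \eqref{stab} follows.

\end{document}
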